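\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniqueness on $\overline{\mathbb{B}^{n}}$]
{A short proof of uniqueness for positive harmonic functions on
$\overline{\mathbb{B}^{n}}$ with a nonlinear boundary condition}
\date{Claude. Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\geq 3$ and $1<q\leq n/(n-2)$. Beckner's sharp trace inequality \cite{B}
states that every $u\in C^{\infty }(\overline{\mathbb{B}^{n}})$ satisfies
\begin{equation*}
|\mathbb{S}^{n-1}|^{\frac{q-1}{q+1}}
\left( \int_{\mathbb{S}^{n-1}}|u|^{q+1}\right) ^{\frac{2}{q+1}}
\leq (q-1)\int_{\mathbb{B}^{n}}|\nabla u|^{2}+\int_{\mathbb{S}^{n-1}}u^{2}.
\end{equation*}
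For $q=n/(n-2)$ it is also due to Escobar \cite{E}. The underlying variational
problem leads to the equation
\begin{equation}
\begin{array}{ccc}
\Delta u=0 & \text{on} & \mathbb{B}^{n}, \\
\frac{\partial u}{\partial \nu }+au=u^{q} & \text{on} & \mathbb{S}^{n-1},
\end{array}
\label{E}
\end{equation}
where $\nu $ is the outer unit normal.

Guo and Wang \cite{GW} conjectured that (\ref{E}) has no nonconstant positive
solution when $q<n/(n-2)$ and $0<a\leq 1/(q-1)$. They proved this for
$a\leq (n-2)/2$, by combining moving planes on a half space with a
Kazdan--Warner type identity. After further partial results \cite{GHW,LO}, Gu
and Li \cite{GL} settled the whole conjecture with weighted Obata and Pohozaev
identities, and Cai \cite{C} simplified their computation. The corresponding
statement for domains with principal curvatures at least $1$ was recently
disproved by Jiang and Sun \cite{JS}.

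The purpose of this note is to give an elementary proof of the theorem of Guo
and Wang.

\begin{theorem}[\cite{GW}]
\label{main}Let $n\geq 3$, $1<q<n/(n-2)$ and $0<a\leq (n-2)/2$. Then every
positive solution $u\in C^{\infty }(\overline{\mathbb{B}^{n}})$ of (\ref{E}) is
constant.
\end{theorem}

We attach to $\log u$ a finite number $L\geq 0$, a variant of its Lipschitz
constant on the sphere, and show that
\begin{equation*}
L\leq \frac{q(n-2)}{n}L.
\end{equation*}
This inequality comes from a single comparison between $u$ and a Kelvin
transform of $u$. We need only two facts about harmonic functions: the weak
maximum principle, and that the Kelvin transform preserves harmonicity. No plane
or sphere has to be moved, so there is no asymptotic analysis, Hopf lemma or
continuity argument. No integral identity is used either.

Section 2 contains the comparison, which gives a sharp estimate for the linear
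Robin problem. In Section 3 we insert the nonlinear boundary condition into this
estimate and obtain Theorem \ref{main}.

\section{Analysis of the linear problem}

For a function $\varphi $ on $\mathbb{S}^{n-1}$ we set
\begin{equation*}
[\varphi ]=\sup_{\xi ,\eta \in \mathbb{S}^{n-1},\ \xi \neq \eta }
\frac{\sinh |\varphi (\xi )-\varphi (\eta )|}{|\xi -\eta |}.
\end{equation*}
This number is finite if $\varphi $ is Lipschitz, and it is zero only if
$\varphi $ is constant.

\begin{proposition}
\label{lin}Let $u\in C^{\infty }(\overline{\mathbb{B}^{n}})$ be positive and
harmonic, and assume that $f=\frac{\partial u}{\partial \nu }+\frac{n-2}{2}u$ is
positive on $\mathbb{S}^{n-1}$. Then
\begin{equation*}
\left[ \frac{\log u}{n-2}\right] \leq \left[ \frac{\log f}{n}\right] .
\end{equation*}
\end{proposition}

We first recall the classical conformal covariance of this boundary problem.
Given $R>0$ and $p\in \mathbb{R}^{n}$ with $|p|^{2}=1+R^{2}$, define for
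$x\in \overline{\mathbb{B}^{n}}$
\begin{equation*}
\rho (x)=\frac{R}{|x-p|},\qquad x^{\ast }=p+\rho ^{2}(x-p),\qquad
v(x)=\rho ^{n-2}u(x^{\ast }),
\end{equation*}
where $\rho $ is short for $\rho (x)$. Thus $x\mapsto x^{\ast }$ is the
inversion in the sphere $\{|x-p|=R\}$, and $v$ is the Kelvin transform of $u$.

\begin{lemma}
\label{kelvin}The inversion preserves $\mathbb{B}^{n}$ and $\mathbb{S}^{n-1}$,
and
\begin{equation*}
\begin{array}{ccc}
\Delta v=0 & \text{on} & \mathbb{B}^{n}, \\
\frac{\partial v}{\partial \nu }+\frac{n-2}{2}v=\rho ^{n}f(x^{\ast })
& \text{on} & \mathbb{S}^{n-1}.
\end{array}
\end{equation*}
\end{lemma}

Indeed, from $|p|^{2}-1=R^{2}=\rho ^{2}|x-p|^{2}$ we get
\begin{equation*}
|x^{\ast }|^{2}-1=\rho ^{2}\left( |x-p|^{2}+2p\cdot (x-p)+|p|^{2}-1\right)
=\rho ^{2}\left( |x|^{2}-1\right) .
\end{equation*}
This is the first assertion. Hence $v$ is smooth on $\overline{\mathbb{B}^{n}}$,
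and as a Kelvin transform it is harmonic. On $\mathbb{S}^{n-1}$ we have $\nu =x$
and $2x\cdot (x-p)=|x-p|^{2}-R^{2}$, so
\begin{equation*}
\frac{\partial \rho }{\partial \nu }=\frac{\rho ^{2}-1}{2}\rho ,\qquad
\frac{\partial x^{\ast }}{\partial \nu }
=\rho ^{2}x+\rho ^{2}(\rho ^{2}-1)(x-p)=\rho ^{2}x^{\ast }.
\end{equation*}
The chain rule now gives
$\frac{\partial v}{\partial \nu }=\frac{n-2}{2}(\rho ^{2}-1)v
+\rho ^{n}\frac{\partial u}{\partial \nu }(x^{\ast })$, which proves the lemma.

\medskip

We turn to the proof of Proposition \ref{lin}. Let $R>0$ be any number such that
\begin{equation}
\left[ \frac{\log f}{n}\right] \leq \frac{1}{2R}.  \label{hyp}
\end{equation}
It suffices to prove the same bound for $\frac{\log u}{n-2}$.

Fix distinct points $\xi ,\eta \in \mathbb{S}^{n-1}$, labeled so that
$u(\xi )\leq u(\eta )$. Extend the chord from $\xi $ to $\eta $ beyond $\eta $,
up to the point $p$ where $|p|^{2}=1+R^{2}$. We use the inversion determined by
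this $p$ and $R$, and work on the compact set
\begin{equation*}
D=\left\{ x\in \overline{\mathbb{B}^{n}}:|x-p|\geq R\right\} .
\end{equation*}
By the power of a point, $|\xi -p|\,|\eta -p|=|p|^{2}-1=R^{2}$. As $\eta $ lies
between $p$ and $\xi $, it follows that $\xi \in D$ and $\xi ^{\ast }=\eta $.
For every $x\in D$ we have $|x-p|=R/\rho $ and $|x^{\ast }-p|=R\rho $ with
$\rho \leq 1$, and therefore
\begin{equation}
\frac{|x-x^{\ast }|}{2R}=\frac{1}{2}\left( \frac{1}{\rho }-\rho \right)
=\sinh \left( \log \frac{1}{\rho }\right) .  \label{chord}
\end{equation}

For $x\in D\cap \mathbb{S}^{n-1}$, (\ref{hyp}) and (\ref{chord}) yield
\begin{equation*}
\sinh \left( \frac{1}{n}\log \frac{f(x^{\ast })}{f(x)}\right)
\leq \frac{|x-x^{\ast }|}{2R}=\sinh \left( \log \frac{1}{\rho }\right) ,
\end{equation*}
that is, $\rho ^{n}f(x^{\ast })\leq f(x)$. By Lemma \ref{kelvin}, the harmonic
function $w=u-v$ then satisfies
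\begin{equation}
\begin{array}{ccc}
w=0 & \text{on} & D\cap \{|x-p|=R\}, \\
\frac{\partial w}{\partial \nu }+\frac{n-2}{2}w\geq 0 & \text{on}
& D\cap \mathbb{S}^{n-1}.
\end{array}
\label{w}
\end{equation}
By the maximum principle, the minimum of $w$ over $D$ is attained at some
$x_{0}\in \partial D$. Suppose $w(x_{0})<0$. Then $|x_{0}-p|>R$, so
$x_{0}\in \mathbb{S}^{n-1}$, and minimality gives
$\frac{\partial w}{\partial \nu }(x_{0})\leq 0$. This contradicts the second
line of (\ref{w}). Hence $w\geq 0$ on $D$.

At $x=\xi $ this says $\rho (\xi )^{n-2}u(\eta )\leq u(\xi )$. Using
(\ref{chord}) once more, we obtain
\begin{equation*}
\sinh \left( \frac{1}{n-2}\log \frac{u(\eta )}{u(\xi )}\right)
\leq \sinh \left( \log \frac{1}{\rho (\xi )}\right) =\frac{|\xi -\eta |}{2R}.
\end{equation*}
Since the pair $\xi ,\eta $ was arbitrary, Proposition \ref{lin} follows.

\begin{remark}
The comparison of a function with its Kelvin transforms is borrowed from the
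method of moving spheres. See Li and Zhu \cite{LZ} for nonlinear boundary
conditions, and \cite{JLX,LNN} for uniqueness theorems on the sphere. The
formulas of Lemma \ref{kelvin} appear, for instance, in \cite{JS}. It is known
that such comparisons imply Lipschitz bounds for $\log u$
\cite[Appendix A]{LN}, and their two-point form, expressed through
$\operatorname{arsinh}$, is used in a moving sphere argument on $\mathbb{R}^{n}$
in \cite[Section 3.3]{X}. What we add is to apply the two-point form to the data
$f$ as well as to $u$, so that a contraction replaces the motion of the spheres.
In spirit this is close to the modulus of continuity estimates of Andrews and
Clutterbuck \cite{AC}.
\end{remark}

\section{Back to the nonlinear problem}

Let $u$ be as in Theorem \ref{main}. The hypotheses on $a$ and $q$ give
\begin{equation*}
\alpha =\frac{n-2}{2}-a\geq 0,\qquad \theta =\frac{q(n-2)}{n}\in (0,1).
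\end{equation*}
By (\ref{E}), the function $f$ of Proposition \ref{lin} is
$f=\alpha u+u^{q}>0$. If $\xi ,\eta \in \mathbb{S}^{n-1}$ and
$u(\eta )=ku(\xi )$ with $k\geq 1$, then
$f(\xi )\leq f(\eta )\leq k^{q}f(\xi )$. Hence, for all
$\xi ,\eta \in \mathbb{S}^{n-1}$,
\begin{equation}
\frac{|\log f(\xi )-\log f(\eta )|}{n}
\leq \theta \,\frac{|\log u(\xi )-\log u(\eta )|}{n-2}.  \label{theta}
\end{equation}
By convexity, $\sinh (\theta t)\leq \theta \sinh t$ for $t\geq 0$. Proposition
\ref{lin} and (\ref{theta}) therefore imply
\begin{equation*}
\left[ \frac{\log u}{n-2}\right] \leq \left[ \frac{\log f}{n}\right]
\leq \theta \left[ \frac{\log u}{n-2}\right] .
\end{equation*}
The number on the left is finite because $\log u$ is smooth. As $\theta <1$, it
is zero. So $u$ is constant on $\mathbb{S}^{n-1}$, and by the maximum principle
it is constant on $\overline{\mathbb{B}^{n}}$. Theorem \ref{main} is proved.

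\begin{remark}
The proof also covers $q=n/(n-2)$ when $a<(n-2)/2$. In that case the derivative
of $\log (\alpha s+s^{q})$ with respect to $\log s$ lies in $(1,q)$. Since the
range of $u$ is compact, (\ref{theta}) still holds with some $\theta <1$. On the
other hand, equality holds in Proposition \ref{lin} for $u=|x-p|^{2-n}$ with
$|p|>1$, because then $f=\frac{n-2}{2}(|p|^{2}-1)|x-p|^{-n}$. Suitable multiples
of these functions are the familiar nonconstant solutions of (\ref{E}) for
$q=n/(n-2)$ and $a=(n-2)/2$. Our argument uses $\alpha \geq 0$, and does not
treat the additional range $(n-2)/2<a\leq 1/(q-1)$ covered by \cite{GL}.
\end{remark}

\end{document}
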